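# Keyless Authentication for AWGN Channels by Permuted Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves, Beemer, Kliewer, Kosut and Yu proved that keyless authentication over an additive white Gaussian noise (AWGN) channel costs nothing in capacity. Their adversary knows the message, has unlimited power, and observes the whole transmission through noise of any positive variance. This paper gives a short proof of their theorem. An arbitrary channel code is followed by a block of Gaussian noise and by a copy of that block, permuted according to the message. The decoder accepts when the two received blocks match under the permutation of the decoded message. The analysis consists of a greedy count of permutations, a covariance calculation, and a Chernoff bound. As in the original work, the code does not depend on the adversary's channel.

## I. Introduction

A receiver authenticates a message when it either recovers what the legitimate transmitter sent or reports interference. It must do so against a computationally unbounded adversary, and it must rarely report interference when there is none. Without a secret key, the channel itself has to make forgery difficult.

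Much of the work on keyless authentication concerns discrete channels [2]–[6]. A common design sends the message with an ordinary code and protects a randomized hash of it with a second, short code. This design fails against an adversary who can read the hash before acting, since that adversary can pick another message with the same hash.

Graves et al. [1] studied an AWGN model that allows such an adversary, and showed that the full Shannon capacity is nevertheless achievable. Their proof has two stages. First, a multilevel *overlay code*, built by iterated random selection, prescribes how much artificial noise is added to each symbol. Together with random offsets and one test per level, this defeats attacks aimed at a fixed message. Second, the message set is randomly decimated. Concentration for sampling without replacement and a net over the possible attacks then extend the guarantee to all attacks.

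For finite alphabets, Bakshi and Kosut [7] append an *authentication tag* to a channel code and use it to verify the decoded message. See also [8], and [9] for causal adversaries. Their tags are assembled from families of coordinate sets with controlled overlaps and from identification codes [10].

We also use a tag, but we write it down directly. The resulting scheme:

- applies to every channel code, and leaves its codewords and message set intact;
- needs no key and no knowledge of the adversary's noise variance;
- is checked by one energy test;
- is analyzed without overlay codes, identification codes, decimation, nets, or a union bound over false messages.

Two messages suffice to show the idea. Draw a Gaussian vector $\mathbf W$. Send $(\mathbf W,\mathbf W)$ for the first message and $(\mathbf W,-\mathbf W)$ for the second. To verify the first message, the decoder subtracts the two received halves, and to verify the second it adds them. The right operation cancels $\mathbf W$, while the wrong one leaves $2\mathbf W$. The adversary can remove only an estimate of this term, and the estimation error shows up as excess energy.

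Now replace the two signs by permutations of $k$ coordinates. There are $e^{\Omega(k\log k)}$ well-separated permutations, so a tag of length $o(n)$ serves $e^{nr}$ messages.

Several ingredients are borrowed. Detecting forgery through artificial noise that the adversary cannot cancel is the central idea of [1], which builds on [6]. The code-then-tag layout is that of [5], [7], [8]. The permutation count is the classical Gilbert–Varshamov argument [11]. A noise-like reference followed by a permuted copy is a known waveform in chaos-based modulation [12]. What we contribute is the use of this waveform as a tag, together with an analysis that holds *for every value of the adversary's observation*. The adversary may therefore choose the false message after seeing the tag.

Section II states the model. Section III presents the results, whose complete proofs are in Appendices A–C. Section IV discusses refinements, and Section V concludes.

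## II. Model and Notation

### A. Notation

Vectors are bold and logarithms are natural. We write $\|\cdot\|$ for the Euclidean norm and $\|A\|_F^2=\operatorname{tr}(AA^{\mathsf T})$ for the squared Frobenius norm. The Gaussian law with mean $\boldsymbol\mu$ and covariance $\Sigma$ is $\mathcal N(\boldsymbol\mu,\Sigma)$. All maps are measurable.

### B. Model

The model is that of [1]. To send a message $m$ from a finite set $\mathcal M$, the encoder transmits a vector $\mathbf X(m)\in\mathbb R^n$, which may be random. The adversary and the decoder observe, respectively,

$$\mathbf V=\mathbf X(m)+\mathbf G_{\rm Adv},\qquad \mathbf Y=\mathbf X(m)+\mathbf Z(\mathbf V,m)+\mathbf G_{\rm Dec}.$$

The noises $\mathbf G_{\rm Adv}\sim\mathcal N(\mathbf 0,\rho_{\rm Adv}I)$ and $\mathbf G_{\rm Dec}\sim\mathcal N(\mathbf 0,\rho_{\rm Dec}I)$ are independent of each other and of the encoder, and $\rho_{\rm Dec}>0$. The attack $\mathbf Z:\mathbb R^n\times\mathcal M\to\mathbb R^n$ is arbitrary and may depend on the code.

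### C. Operational Parameters

**Definition 1 (Code).** A *code* $\mathcal H$ of length $n$ is an encoder $\mathbf X$ together with a decoder $\hat m:\mathbb R^n\to\mathcal M\cup\{!\}$, where $!$ denotes rejection. It is a *channel code* if it never rejects.

**Definition 2 (Rate, power, error probability).** These are

$$r_{\mathcal H}=\frac{\log|\mathcal M|}{n},\qquad \omega_{\mathcal H}=\max_m\frac{\mathbb E\|\mathbf X(m)\|^2}{n},\qquad \varepsilon_{\mathcal H}=\frac1{|\mathcal M|}\sum_m\Pr\big(\hat m(\mathbf X(m)+\mathbf G_{\rm Dec})\ne m\big).$$

**Definition 3 (Maximum probability of false authentication).** This is

$$\alpha_{\mathcal H}=\sup_{\mathbf Z}\ \max_{a\in\mathcal M}\ \Pr\big(\hat m(\mathbf Y)\notin\{a,!\}\ \big|\ a\text{ is sent}\big).$$

**Definition 4 (Authenticated capacity).** The quantity $c(\rho,\rho_{\rm Dec},\rho_{\rm Adv})$ is the supremum of those $r$ for which there are codes $\mathcal H_n$ of length $n=1,2,\dots$ with

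$$\liminf r_{\mathcal H_n}\ge r,\qquad \limsup\omega_{\mathcal H_n}\le\rho,\qquad \varepsilon_{\mathcal H_n}\to0,\qquad \alpha_{\mathcal H_n}\to0.$$

## III. Results

We first choose the matrices that will scramble the noise. We then use them to modify a given code, and finally deduce the capacity.

**Definition 5 (Separated family).** A family $(U_m)_{m\in\mathcal M}$ of $k\times k$ orthogonal matrices is *separated* if $\|U_a-U_b\|_F^2\ge k$ whenever $a\neq b$.

**Lemma 6.** *If $k=2j$ and $|\mathcal M|\le j!$, there is a separated family of $k\times k$ permutation matrices indexed by $\mathcal M$.*

*Proof sketch.* Greedily select permutations that pairwise disagree in more than half of their positions. See Appendix A.

**Code Modification 7.** Suppose we are given

- a channel code $\mathcal H=(\mathbf X_0,\hat m_0)$ of length $n$ with message set $\mathcal M$,
- a separated family $(U_m)_{m\in\mathcal M}$ of $k\times k$ matrices,
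- a tag power $\rho>0$ and a tolerance $\delta\in(0,1]$.

The new encoder privately draws $\mathbf W\sim\mathcal N(\mathbf 0,\rho I_k)$, independently of everything else, and sends

$$\mathbf X(m)=\big(\mathbf X_0(m),\ \mathbf W,\ U_m\mathbf W\big)\in\mathbb R^{n+2k}.$$

The new decoder splits its input accordingly as $(\mathbf y_0,\mathbf y_1,\mathbf y_2)$ and computes $b=\hat m_0(\mathbf y_0)$. It outputs $b$ if

$$\|\mathbf y_2-U_b\,\mathbf y_1\|^2\le 2k\rho_{\rm Dec}(1+\delta),\tag{1}$$

and outputs $!$ otherwise.

**Theorem 8.** *The code $\mathcal J$ produced by Code Modification 7 satisfies*

$$r_{\mathcal J}=\frac{n}{n+2k}\,r_{\mathcal H},\qquad \omega_{\mathcal J}\le\max(\omega_{\mathcal H},\rho),\qquad \varepsilon_{\mathcal J}\le\varepsilon_{\mathcal H}+e^{-k\delta^2/8}.$$

*Moreover, whenever $\tau:=\dfrac{\rho\,\rho_{\rm Adv}}{2\rho+\rho_{\rm Adv}}>2\delta\rho_{\rm Dec}$,*

$$\alpha_{\mathcal J}\le\exp\left(-\frac k{16}\left(\frac{\tau-2\delta\rho_{\rm Dec}}{\rho_{\rm Dec}+2\tau}\right)^{2}\right).$$

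*Proof sketch.* Without an attack, $\mathbf W$ cancels in (1). Under an attack, condition on the adversary's observation and on the first segment. This fixes both the attack and the candidate $b$, yet $\mathbf W$ retains variance $\tau$ per coordinate. If $b$ is wrong, the expected energy in (1) rises by at least $k\tau$. See Appendix B.

**Remark 9.** The candidate $b$ is determined by randomness independent of the noise that remains in the test. After conditioning there is thus only one false message to consider. This is why no decimation is needed.

We arrive at the main theorem of [1].

**Theorem 10.** *For all $\rho\ge0$, $\rho_{\rm Dec}>0$ and $\rho_{\rm Adv}\ge 0$,*

$$c(\rho,\rho_{\rm Dec},\rho_{\rm Adv})=\begin{cases}\dfrac12\log\left(1+\dfrac{\rho}{\rho_{\rm Dec}}\right)&\text{if }\rho_{\rm Adv}>0,\\[2mm] 0&\text{if }\rho_{\rm Adv}=0.\end{cases}$$

*A single sequence of codes achieves this capacity for all $\rho_{\rm Adv}>0$.*

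*Proof sketch.* Apply Theorem 8 to capacity-achieving channel codes, with $k$ of order $n/\sqrt{\log n}$ and $\delta=k^{-1/4}$. See Appendix C.

## IV. Discussion & Future Directions

Nothing in this section is needed for Theorem 10.

### A. Shorter tags

At a fixed positive rate, permutations require $k$ to be at least of order $n/\log n$. General orthogonal matrices do better.

**Proposition 11.** *If $|\mathcal M|\le e^{k^2/24}$, there is a separated family of $k\times k$ orthogonal matrices indexed by $\mathcal M$.*

The proof is in Appendix D. Theorem 8 therefore applies with any $k\ge\sqrt{24\,n\,r_{\mathcal H}}$, so $O(\sqrt n)$ extra symbols suffice to authenticate any code of bounded rate.

### B. Comparison with overlay codes

The modification in [1] keeps the block length. It discards messages, and it requires the initial code to tolerate extra noise of some variance $\rho_\Delta$. This costs order $\rho_\Delta$ in rate and yields a false authentication exponent of order $\rho_\Delta^2$.

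Our modification lengthens the block instead. Giving a fixed fraction $\eta$ of the block to the tag costs a fraction $\eta$ of the rate. By Theorem 8 with $\delta=k^{-1/4}$, the exponent is then linear in $\eta$, and the encoder still need not know $\rho_{\rm Adv}$.

As in [1], impersonation is covered by treating silence as one more message. An idle encoder must then still transmit its tag.

### C. Practical implementation

Given the permutation, tagging and testing each take $O(k)$ operations. The greedy family of Lemma 6 has no efficient indexing, so an implementation would need a structured permutation code. We have not determined the shortest possible tag.

## V. Conclusion

The authenticated capacity of the AWGN channel follows from Shannon's theorem and one short tag. The tag repeats a block of noise in a message-dependent order. The noise cancels for the true message. For any other message, an adversary with a noisy view cannot make it cancel.

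## Appendix A: Lemma 6

*Proof.* Fix a permutation of $2j$ points. At most $\binom{2j}{j}\,j!=(2j)!/j!$ permutations, itself included, agree with it in $j$ or more positions. Select permutations one at a time, and after each selection discard all those that agree with it in $j$ or more positions. At least $j!$ selections can be made. Any two selected permutations disagree in more than $j$ positions, and each such position contributes $2$ to $\|U_a-U_b\|_F^2$. ∎

## Appendix B: Theorem 8

### A. Technical lemma

We use two standard Chernoff bounds, and prove them for completeness.

**Lemma 12.** *Let $\boldsymbol\xi\sim\mathcal N(\boldsymbol\mu,\Sigma)$ in $\mathbb R^k$.*

*(i) If $\boldsymbol\mu=\mathbf 0$, $\Sigma=\lambda I$ with $\lambda>0$, and $0<\delta\le1$, then*

$$\Pr\big(\|\boldsymbol\xi\|^2>k\lambda(1+\delta)\big)\le e^{-k\delta^2/8}.$$

*(ii) If the eigenvalues of $\Sigma$ are at most $L$, then for every $\boldsymbol\mu$ and every $t>0$,*

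$$\Pr\big(\|\boldsymbol\xi\|^2\le\operatorname{tr}\Sigma-kt\big)\le e^{-kt^2/(4L^2)}.$$

*Proof.* After a rotation, the coordinates $\xi_i\sim\mathcal N(\mu_i,\lambda_i)$ are independent. Completing the square gives, whenever $1+2s\lambda_i>0$,

$$\mathbb E\,e^{-s\xi_i^2}=(1+2s\lambda_i)^{-1/2}\exp\left(-\frac{s\mu_i^2}{1+2s\lambda_i}\right).\tag{2}$$

For (i), take $s=-\delta/(2\lambda(1+\delta))$. Markov's inequality bounds the probability by $e^{-k(\delta-\log(1+\delta))/2}$. Finally, $\delta-\log(1+\delta)=\int_0^\delta\frac{x}{1+x}\,dx\ge\delta^2/4$.

For (ii), take $s>0$. Since $\log(1+x)\ge x-x^2/2$ for $x\ge0$, the right side of (2) is at most $e^{-s\lambda_i+s^2L^2}$. Markov's inequality bounds the probability by $e^{-skt+ks^2L^2}$. Set $s=t/(2L^2)$. ∎

### B. Proof of Theorem 8

Subscripts $0,1,2$ denote the three segments of a vector. We write $\mathbf G_0,\mathbf G_1,\mathbf G_2$ for the segments of $\mathbf G_{\rm Dec}$. Let $a$ be the transmitted message.

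---

*(Rate and power)*

The message set is unchanged, which gives the rate. Each of the $2k$ new symbols has second moment $\rho$, which gives the power.

---

*(Error probability)*

With no attack, an error requires that $\hat m_0(\mathbf Y_0)\ne a$ or that (1) fails for $b=a$. The first event has average probability $\varepsilon_{\mathcal H}$. For the second,

$$\mathbf Y_2-U_a\mathbf Y_1=\mathbf G_2-U_a\mathbf G_1\sim\mathcal N(\mathbf 0,2\rho_{\rm Dec}I),$$

so Lemma 12(i) bounds its probability by $e^{-k\delta^2/8}$.

---

*(Maximum probability of false authentication)*

Fix an attack $\mathbf Z$. The vectors $\mathbf V_1$ and $U_a^{\mathsf T}\mathbf V_2$ are two copies of $\mathbf W$, corrupted by independent $\mathcal N(\mathbf 0,\rho_{\rm Adv}I)$ noises. Write

$$\mathbf W=\widehat{\mathbf W}+\mathbf N,\qquad \widehat{\mathbf W}=\beta\,(\mathbf V_1+U_a^{\mathsf T}\mathbf V_2),\qquad \beta=\frac{\rho}{2\rho+\rho_{\rm Adv}}.$$

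The cross-covariance of $\mathbf N$ with either copy is $\big(\rho-\beta(2\rho+\rho_{\rm Adv})\big)I=0$. These vectors are jointly Gaussian, so $\mathbf N$ is independent of $(\mathbf V_1,\mathbf V_2)$. It is centered, and

$$\operatorname{Cov}(\mathbf N)=\operatorname{Cov}(\mathbf N,\mathbf W)=\rho(1-2\beta)I=\tau I.$$

Let $S=(\mathbf X_0(a),\mathbf G_0,\mathbf V)$. The triple $(\mathbf X_0(a),\mathbf G_0,\mathbf V_0)$ is independent of $\mathbf W$ and of all channel noise in segments 1 and 2. Hence $S$, $\mathbf N$, $\mathbf G_1$ and $\mathbf G_2$ are mutually independent. The attack vector $\mathbf Z=\mathbf Z(\mathbf V,a)$, the estimate $\widehat{\mathbf W}$, and the candidate

$$b=\hat m_0\big(\mathbf X_0(a)+\mathbf Z_0+\mathbf G_0\big)$$

are all functions of $S$.

Condition on $S$. If $b=a$, the output lies in $\{a,!\}$. Otherwise put $\Delta=U_a-U_b$. Then

$$\mathbf Y_2-U_b\mathbf Y_1=\underbrace{\Delta\widehat{\mathbf W}+\mathbf Z_2-U_b\mathbf Z_1}_{\text{fixed by }S}+\Delta\mathbf N+\mathbf G_2-U_b\mathbf G_1.$$

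This vector is conditionally Gaussian with covariance $\Sigma=2\rho_{\rm Dec}I+\tau\Delta\Delta^{\mathsf T}$. Separation gives

$$\operatorname{tr}\Sigma\ge k(2\rho_{\rm Dec}+\tau).$$

Since $\Delta$ has operator norm at most $2$, the eigenvalues of $\Sigma$ are at most $L=2\rho_{\rm Dec}+4\tau$.

Put $t=\tau-2\delta\rho_{\rm Dec}>0$. The threshold in (1) is at most $\operatorname{tr}\Sigma-kt$. By Lemma 12(ii), the decoder accepts $b$ with conditional probability at most $e^{-kt^2/(4L^2)}$. This is the stated bound, and it does not depend on $S$, $a$ or the attack. Averaging over $S$ completes the proof. ∎

## Appendix C: Theorem 10

*Proof.* Put $C=\frac12\log(1+\rho/\rho_{\rm Dec})$. The one-message code that sends $\mathbf 0$ shows that $c\ge0$. This settles achievability when $\rho=0$ or $\rho_{\rm Adv}=0$.

*(Achievability for $\rho,\rho_{\rm Adv}>0$)*

Shannon's coding theorem [13] provides channel codes $\mathcal H_n$ of every length $n$ with $\omega_{\mathcal H_n}\le\rho$, $r_{\mathcal H_n}\to C$ and $\varepsilon_{\mathcal H_n}\to0$. For large $n$, set

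$$j=\big\lceil n/\sqrt{\log n}\,\big\rceil,\qquad k=2j,\qquad \delta=k^{-1/4}.$$

The code $\mathcal H_{n-2k}$ has $e^{O(n)}$ messages, whereas

$$\log j!\ge j\log(j/e)=(1+o(1))\,n\sqrt{\log n}.$$

Lemma 6 therefore applies for large $n$. Code Modification 7 turns $\mathcal H_{n-2k}$ into a code $\mathcal J_n$ of length $n$ that does not depend on $\rho_{\rm Adv}$.

By Theorem 8, $\omega_{\mathcal J_n}\le\rho$. Since $k/n\to0$, we have $r_{\mathcal J_n}\to C$. Since $k\delta^2\to\infty$, we have $\varepsilon_{\mathcal J_n}\to0$. For each fixed $\rho_{\rm Adv}>0$, the number $\tau$ is a positive constant, while $\delta\to0$ and $k\to\infty$. Thus $\alpha_{\mathcal J_n}\to0$.

*(Converse)*

Take any code $\mathcal H$, a uniform message $M$, and $\mathbf Z=\mathbf 0$. Fano's inequality and the Gaussian maximum-entropy bound give

$$(1-\varepsilon_{\mathcal H})\,n\,r_{\mathcal H}-\log2\le I(M;\mathbf Y)\le I(\mathbf X;\mathbf Y)\le\frac n2\log\left(1+\frac{\omega_{\mathcal H}}{\rho_{\rm Dec}}\right).$$

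Hence $c\le C$.

*(Converse for $\rho_{\rm Adv}=0$)*

Let $\mathcal H$ have at least two messages. By averaging, there are a message $b$ and a value $\mathbf x$ of $\mathbf X(b)$ with

$$\Pr\big(\hat m(\mathbf x+\mathbf G_{\rm Dec})=b\big)\ge1-\varepsilon_{\mathcal H}.$$

When some $a\ne b$ is sent, the attack $\mathbf Z=\mathbf x-\mathbf V$ produces $\mathbf Y=\mathbf x+\mathbf G_{\rm Dec}$. So $\alpha_{\mathcal H}\ge1-\varepsilon_{\mathcal H}$. Any sequence of codes with vanishing $\varepsilon$ and $\alpha$ therefore eventually has a single message, and $c=0$. ∎

## Appendix D: Proposition 11

This appendix is used only in Section IV.

*Proof.* Let $A$ be a $k\times k$ matrix of independent standard Gaussians, with polar decomposition $A=UP$. The law of $A$ is invariant under orthogonal multiplication on either side. Hence $U$ is Haar distributed and independent of $P$, and $\mathbb EP=\kappa I$ for some $\kappa>0$.

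Direct calculation gives $\mathbb E\operatorname{tr}P^2=k^2$ and $\mathbb E\operatorname{tr}P^4=k^2(2k+1)\le3k^3$. Hölder's inequality gives

$$(\mathbb E\operatorname{tr}P^2)^3\le(\mathbb E\operatorname{tr}P)^2\,\mathbb E\operatorname{tr}P^4,$$

so $\kappa^2\ge k/3$. Since $\mathbb E[A\mid U]=\kappa U$, Jensen's inequality yields

$$\mathbb E\,e^{s\kappa\operatorname{tr}U}\le\mathbb E\,e^{s\operatorname{tr}A}=e^{ks^2/2}.$$

Markov's inequality with $s=\kappa/2$ then gives $\Pr(\operatorname{tr}U>k/2)\le e^{-k\kappa^2/8}\le e^{-k^2/24}$.

For a fixed orthogonal $U_a$, we have $\|U-U_a\|_F^2=2k-2\operatorname{tr}(U_a^{\mathsf T}U)$, and $U_a^{\mathsf T}U$ is again Haar distributed. Each matrix already chosen thus excludes a set of Haar measure at most $e^{-k^2/24}$. A separated family with fewer than $e^{k^2/24}$ members can therefore always be extended. ∎
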